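\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{xspace}

\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\DS{\textsc{Dominating Set}\xspace}
\def\DM{$r$-\textsc{Dimensional Matching}\xspace}
\def\collapse{\ensuremath{\mathrm{coNP}\subseteq\mathrm{NP/poly}}\xspace}

\begin{document}

\title{A Simple Kernel Lower Bound for Dominating Set\\ on Graphs with Small Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A kernel shrinks an instance of a parameterized problem, in
polynomial time, to a size bounded in terms of the parameter.
Cygan, Grandoni, and Hermelin proved that for $d\ge 4$ and
$\varepsilon>0$, \DS in $d$-degenerate graphs has no kernel of
size $O(k^{(d-1)(d-3)-\varepsilon})$ unless \collapse.

\hspace{10pt} We give a short proof of this theorem. It composes
instances of $(d-1)$-dimensional matching directly into \DS, and
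its analysis comes down to one counting argument. The simpler
construction also gives a stronger bound: it excludes kernels of
size $O(k^{d(d-1)-\varepsilon})$.
\end{abstract}

\section{Introduction}

In parameterized complexity, every instance comes with an integer
parameter $k$. A \emph{kernel} of size $f(k)$ is a polynomial-time
algorithm that replaces an instance by an equivalent one whose
length and parameter add up to at most $f(k)$. Once a problem is
known to have a kernel of polynomial size, the next question is
how small the exponent can be.

For \DS, parameterized by the size of the solution, the answer
depends on how sparse the graph is. Alber \emph{et al.}~\cite{AFN}
gave a linear kernel for planar graphs. Philip \emph{et
al.}~\cite{PRS} gave a kernel with $O(k^{(d+1)^2})$ vertices for
\emph{$d$-degenerate} graphs, that is, graphs that can be emptied
by repeatedly deleting a vertex of degree at most $d$.

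Does the exponent have to be quadratic in $d$? The main theorem of
Cygan, Grandoni, and Hermelin~\cite{CGH} says that it does: for
$d\ge4$, a kernel of size $O(k^{(d-1)(d-3)-\varepsilon})$ would
imply \collapse. Their proof first establishes the NP-hardness of
a multicolored matching problem. It then composes this problem
into \textsc{Red Blue Dominating Set}, using an instance graph and
three gadgets (encoding, choice, and fill-in), and finally reduces
to \DS. Later, Guillemot~\cite{Gui} showed that $d^2$ is the
optimal exponent for \textsc{Set Cover} in $(d+1)$-semi-ladder-free
hypergraphs. His theorem concerns a class of unbounded degeneracy.
We do not use it, and we have not compared his construction with
ours.\\

\noindent\textbf{Our results:} We give a simpler proof of the
theorem of Cygan \emph{et al.}, for the same range of $d$ and under
the same assumption, and raise its exponent to $d(d-1)$ (see
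Table~\ref{tab}). The proof uses two outside facts, both of which
are also used in~\cite{CGH}: the NP-hardness of
$3$-\textsc{Dimensional Matching}, and the general principle that
weak compositions give kernel lower bounds.

Several ingredients are borrowed. From~\cite{CGH} we take the
indexing of instances by matrices, the ideas behind the encoding
and choice gadgets, and the use of an apex vertex with a pendant
leaf. From Dell and Marx~\cite{DM} we take the scheme of composing
an $r$-partite problem by making many copies of each part and
placing each instance on its own $r$-tuple of copies. Their
\textsc{Vertex Cover} composition also selects a copy through a
complete multipartite graph, as our choice gadget does.

The simplification comes from two changes. First, the encoding
gadget of~\cite{CGH} leaves a whole product set undominated, of
which only the diagonal is wanted, and the fill-in gadget has to
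dispose of the rest. In our construction each element of the
matching problem sees a single row of the index matrix, and
exactly one copy of the element is left undominated. So there is
nothing to fill in. Second, each element has a private encoding
gadget. An additional vertex spent there dominates at most one of
the remaining copies, whereas a set of the selected instance
dominates $d-1$ of them. One count therefore shows both that a
solution stays within one instance and that it solves that
instance. This makes the edge colors and the shared vertices of the
instance graph of~\cite{CGH} unnecessary.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\quad Lower bound of~\cite{CGH} \quad & \quad Theorem~\ref{thm:ds} \quad & \quad Upper bound of~\cite{PRS} \quad\\ \hline
$(d-1)(d-3)-\varepsilon$ & $d(d-1)-\varepsilon$ & $(d+1)^2$\\ \hline
\end{tabular}
\end{center}
\caption{Exponents of $k$ in the kernel bounds for \DS in
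$d$-degenerate graphs, $d\ge4$.}
\label{tab}
\end{table}

\section{Kernelization Lower Bounds}

We use the standard framework of Dell and van
Melkebeek~\cite{DvM}, which refines that of~\cite{BDFH,FS}. The
name of the following notion is from~\cite{HW}. Throughout,
$[t]=\{1,\ldots,t\}$.

\begin{definition}[weak $q$-composition]
Let $q\ge1$ be a fixed integer. A \emph{weak $q$-composition} from
a language $L$ to a parameterized problem $\Pi$ is a
polynomial-time algorithm that receives $t^q$ strings, the longest
of length $s$, and returns one instance of $\Pi$. The parameter of
this instance must be at most $t\cdot s^{O(1)}$, and it must be a
YES-instance exactly when at least one of the strings is in $L$.
\end{definition}

\begin{lemma}[\cite{DvM}]
\label{lem:framework}
If an \textnormal{NP}-hard language has a weak $q$-composition to
$\Pi$, and $\Pi$ has a kernel of size $O(k^{q-\varepsilon})$ for
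some $\varepsilon>0$, then \collapse.
\end{lemma}

\begin{remark}
See also~\cite[Lemma~2.1]{DM}, where the number of strings is
arbitrary. Repeating a string rounds that number up to a $q$th
power, so the form above follows. By complementation, \collapse is
equivalent to $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{remark}

\section{Dominating Set}

A vertex of a graph \emph{dominates} itself and its neighbors. An
instance $(H,k)$ of \DS asks for at most $k$ vertices that together
dominate all of $H$. We prove the following.

\begin{theorem}
\label{thm:ds}
Fix an integer $d\ge4$ and a real $\varepsilon>0$. If \DS in
$d$-degenerate graphs has a kernel of size
$O(k^{d(d-1)-\varepsilon})$, then \collapse.
\end{theorem}

Since $d(d-1)>(d-1)(d-3)$, this implies Theorem~1 of~\cite{CGH}.

Put $r:=d-1\ge3$. An instance of \DM consists of a universe $U$,
partitioned into \emph{classes} $U_1,\ldots,U_r$ of a common size
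$n$, and a family $\cF$ of subsets of $U$, each with exactly one
element in every class. The question is whether $n$ sets of $\cF$
cover $U$. This is NP-hard for $r=3$~\cite{Karp}, and hence for all
$r\ge3$: add $r-3$ duplicates of $U_3$, and extend every set by the
duplicates of its element in $U_3$.

We give a weak $rd$-composition from this problem. Suppose we are
given $t^{rd}$ instances, the longest of length $s$. Adding one new
element to each class, along with one new set made of these $r$
elements, does not change the answer to an instance. After padding
in this way and renaming, all instances have the same classes
$U_1,\ldots,U_r$, of size $n:=s$. (A malformed string is treated as
the empty family.)

Index the instances as $\cF_M$, where $M$ ranges over the
$r\times d$ matrices with entries in $[t]$. For an element
$u\in U_j$, we write
\[
M(u)\in[t]^d \quad\text{for the $j$th row of $M$.}
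\]
The graph $H$ is built in two steps. We first construct an
enforcement graph that selects a matrix $M$, and then attach the
instances to it.

\subsection{The Enforcement Graph}

\noindent\textbf{Encoding gadget:} Each element $u\in U$ gets a
\emph{switch} $x_{u,\delta,\gamma}$ for all $\delta\in[d]$ and
$\gamma\in[t]$, and a \emph{copy} $b_{u,a}$ for all $a\in[t]^d$.
The copy $b_{u,a}$ is adjacent to the $d$ switches
$x_{u,1,a_1},\ldots,x_{u,d,a_d}$.\\

\noindent\textbf{Choice gadget:} Two switches $x_{u,\delta,\gamma}$
and $x_{v,\delta,\gamma'}$ with the same $\delta$ \emph{conflict}
if $\gamma\ne\gamma'$ and $u,v$ lie in the same class (possibly
$u=v$). For each conflicting pair we add a new vertex, called a
\emph{guard}, adjacent to just these two switches.\\

With each matrix $M$ we associate a set of switches and a set of
copies:
\[
X_M:=\{x_{u,\delta,\gamma} : \gamma\ne M(u)_\delta\},
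\qquad
B_M:=\{b_{u,M(u)} : u\in U\}.
\]
For every $M$ we have $|X_M|=k':=rnd(t-1)$ and $|B_M|=rn$.

\begin{lemma}
\label{lem:enf}
The enforcement graph has the following properties.
\begin{itemize}
\item[(a)] For every $M$, the set $X_M$ dominates all guards, and
the copies that it does not dominate are exactly those in $B_M$.
\item[(b)] If a set $X$ of switches dominates all guards, then
$X_M\subseteq X$ for some $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Elements $u,v$ of the same class have $M(u)=M(v)$, so at least
one of any two conflicting switches is in $X_M$. A copy $b_{u,a}$
has a neighbor in $X_M$ iff $a_\delta\ne M(u)_\delta$ for some
$\delta$, that is, iff $a\ne M(u)$.

(b) Fix $j\in[r]$ and $\delta\in[d]$, and consider the switches
$x_{u,\delta,\gamma}\notin X$ with $u\in U_j$. No two of them
conflict, as their guard would not be dominated. So they all have
the same $\gamma$. Let the entry $(j,\delta)$ of $M$ be this value,
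or $1$ if there is no such switch. Then every switch outside $X$ is
also outside $X_M$. \qed
\end{proof}

\subsection{The Overall Graph}

We obtain $H$ by adding the following vertices to the enforcement
graph.
\begin{itemize}
\item[$\bullet$] For each matrix $M$ and each set $S\in\cF_M$, a
\emph{set vertex} $y_{M,S}$, adjacent to the $r$ copies
$b_{u,M(u)}$ with $u\in S$.
\item[$\bullet$] A vertex $z$ adjacent to all switches and all set
vertices, and a leaf $z'$ adjacent only to $z$.
\end{itemize}

\begin{lemma}
\label{lem:deg}
The degeneracy of $H$ is at most $d$.
\end{lemma}

\begin{proof}
Delete the guards, which have degree $2$, and the set vertices,
which have degree $r+1=d$. Next delete the copies, which now have
degree $d$. What remains is a star with center $z$. \qed
\end{proof}

\begin{lemma}
\label{lem:equiv}
The graph $H$ has a dominating set of size at most $k:=k'+n+1$ iff
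some $\cF_M$ contains $n$ sets that cover $U$.
\end{lemma}

\begin{proof}
Suppose that $\cS\subseteq\cF_M$ consists of $n$ sets that cover
$U$, and take the $k$ vertices
\[
\{z\}\cup X_M\cup\{y_{M,S}:S\in\cS\}.
\]
The vertex $z$ dominates everything except the guards and the
copies. By Lemma~\ref{lem:enf}(a), $X_M$ dominates the guards and
the copies outside $B_M$. Since $\cS$ covers $U$, the chosen set
vertices dominate $B_M$.

Conversely, let $D$ be a dominating set with $|D|\le k$. It contains
$z$ or the leaf $z'$, so we may assume that $z\in D$. We may then
replace each guard in $D$ by one of its two neighbors, since $z$
already dominates both of them. Now every guard is dominated by a
switch in $D$, so Lemma~\ref{lem:enf}(b) gives a matrix $M$ with
$X_M\subseteq D$.

The set $X_M\cup\{z\}$ dominates no vertex of $B_M$. Hence
$D':=D\setminus(X_M\cup\{z\})$, which has at most $n$ vertices,
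dominates all $rn$ vertices of $B_M$. Let us count how many of them
a single vertex can dominate.
\begin{itemize}
\item[$\bullet$] A set vertex $y_{M',S}$ dominates one for each row
in which $M'$ agrees with $M$. This is $r$ if $M'=M$, and less than
$r$ otherwise.
\item[$\bullet$] Any other vertex dominates at most one, and $1<r$.
Indeed, a switch or a copy of an element $u$ can dominate only
$b_{u,M(u)}$, while $z$, $z'$ and the guards dominate none.
\end{itemize}
So $D'$ consists of exactly $n$ vertices, all of the form $y_{M,S}$
with $S\in\cF_M$. As they dominate $B_M$, the corresponding $n$ sets
cover $U$. \qed
\end{proof}

For fixed $d$, the graph $H$ has $O(nt)$ switches, $O(nt^d)$ copies,
$O(n^2t^2)$ guards, and one set vertex per set of each instance, and
it can be built in polynomial time. The parameter satisfies
$k\le d^2nt=d^2st$. By Lemmas~\ref{lem:deg} and~\ref{lem:equiv}, we
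have a weak $d(d-1)$-composition from \DM to \DS in $d$-degenerate
graphs. Lemma~\ref{lem:framework} now gives Theorem~\ref{thm:ds}.

\end{document}
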